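\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{enumitem}
\setenumerate[1]{label={\textup{(\arabic*)}}}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\cf}{\mathbf{1}}
\newcommand{\h}{\mathbb{H}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\VN}{VN}
\DeclareMathOperator{\Tr}{Tr}

\title[Multipliers with closed range]{Multipliers of the Fourier algebra with closed range: a noncommutative Host--Parreau theorem}
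\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Fourier algebra, closed range, Schur multiplier, completely bounded multiplier, coset ring, uniform ergodic theorem}

\begin{document}

\begin{abstract}
Let $G$ be a locally compact group and let $u$ be a multiplier of the Fourier algebra $A(G)$. For abelian $G$, Host and Parreau solved a problem of Glicksberg by proving that $uA(G)$ is closed if and only if $u$ is the product of an idempotent and an invertible multiplier. We prove this for every amenable group. For an arbitrary locally compact group, we prove that a completely bounded multiplier has completely closed range if and only if it factors in this way in $M_{cb}A(G)$. We also prove that a Schur multiplier has closed range if and only if it is the product of an idempotent and an invertible Schur multiplier. In all three cases the generalized inverse satisfies a universal bound. As a consequence, the equivalence between closed range and simple poles in the Dunford--Lin ergodic theorem holds for these multipliers with no assumption on their powers.
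\end{abstract}

\maketitle

\section{Introduction}
A bounded measure $\mu$ on a locally compact abelian group acts on $L^1$ by convolution. The range of this operator is clearly closed if $\mu$ is the convolution of an idempotent measure and an invertible one. Whether there are other examples was asked by Glicksberg \cite{glick}, following Hewitt. Host and Parreau \cite{hp} proved that there are none and, more generally, that every closed finitely generated ideal of the measure algebra is generated by an idempotent. After taking Fourier transforms, the question makes sense for any locally compact group $G$: when does the multiplication operator $M_u\colon A(G)\to A(G)$ have closed range?

This question underlies the uniform ergodic theory of multipliers. By a theorem of Lin \cite{lin}, the means of a power bounded operator $T$ converge in norm exactly when $I-T$ has closed range. Galindo, Jord\'a and Rodr\'iguez-Arenas \cite[Theorem 3.3 and Remark 3.4]{gjr} proved that, for $T=M_\phi$, this occurs exactly when $1$ is not an accumulation point of the spectrum. That answers the question for $u=1-\phi$ with $\phi$ power bounded. Aiena and Laursen \cite{al} obtained the factorization for general $u$ under the hypothesis that $u^2A(G)$ is closed. \"Ulger \cite{ulger} stated a closed range theorem for an abstract class of Banach algebras that contains $A(G)$ when $G$ is amenable. That theorem is false as stated, see Example \ref{ex:ulger}, and we know of no other proof of the amenable case.

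We prove here that, if $G$ is amenable, $uA(G)$ is closed if and only if $u$ is the product of an idempotent and an invertible element of $B(G)$, and that every closed finitely generated ideal of $B(G)$ is generated by an idempotent (Theorem \ref{T:ideals} and Corollary \ref{C:amenable}). For \emph{every} locally compact group we solve the problem in the category of operator spaces: $u\in M_{cb}A(G)$ has completely closed range if and only if it is the product of an idempotent and an invertible element of $M_{cb}A(G)$ (Theorem \ref{T:cb}). This is deduced from a Host--Parreau theorem for Schur multipliers (Theorem \ref{T:schur}). In each case, the norm of the generalized inverse of $u$ is bounded in terms of the norm of $u$ and the closed range constant alone. The spectral criterion of \cite{gjr}, read as a criterion for closed range, is thereby freed from positivity and from power boundedness (Theorem \ref{T:ergodic}).

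All these results come from a single statement about groupoids, Theorem \ref{T:main}. Its proof represents characters as Hilbert space contractions and has two steps. The first shows that, if the range is closed and $s$ is a limit of points, then $u$ vanishes at $s$ if and only if it vanishes at the isometric part of $s$. It uses polar decompositions of characters and the resulting analytic discs. These are classical tools for measure algebras \cite{taylor,hp}, and Walter \cite{walter} carried them over to $B(G)$. The second step shows that a set with this property is the support of an idempotent. It is inspired by Host's idempotent theorem \cite{host}, by the theorem of Hrushovski and Pillay on one-based groups \cite{hrpi}, and by the link between one-basedness and inverse semigroups found in \cite{bit}. No model theory is needed.

\section{Preliminaries}
We collect in this section the notation and the known results that will be used.

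\subsection{Preliminaries on closed ranges}
The algebra of bounded operators on a Banach space $E$ is denoted by $\LL(E)$. We say that a bounded operator $T$ has \emph{closed range with constant $C$} if each $b$ in its range is of the form $Ta$ with $\norm{a}\le C\norm{b}$. By the open mapping theorem, the range is closed if and only if this holds for some $C>0$.

Given a function $u$, we let $u^\dagger$ be the function that equals $1/u$ where $u\neq0$ and vanishes elsewhere.

\begin{lemma}\label{L:elem}
Let $\mathcal A$ be a Banach algebra of functions that contains the constants, and let $u\in\mathcal A$. The following assertions are equivalent:
\begin{enumerate}
\item $u^\dagger\in\mathcal A$.
\item $u$ is the product of an idempotent and an invertible element of $\mathcal A$.
\item $0$ is not an accumulation point of the spectrum of $u$ in $\mathcal A$.
\end{enumerate}
\end{lemma}
\begin{proof}
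If (1) holds and $h=uu^\dagger$, then $u=h(u+1-h)$, and the second factor has inverse $u^\dagger+1-h$. Assertion (2) implies (3) because $\sigma(hv)\subseteq\sigma(v)\cup\{0\}$ when $h$ is idempotent. If (3) holds, we get $u^\dagger$ by applying to $u$ the holomorphic function that is $0$ near $0$ and $1/z$ near the rest of the spectrum.
\end{proof}

\subsection{Preliminaries on Fourier algebras}
\subsubsection{The algebras $A(G)$ and $B(G)$}
See \cite{eymard,kl} for the following facts. The Fourier--Stieltjes algebra $B(G)=C^*(G)^*$ consists of the coefficients $\ip{\pi(\cdot)\xi,\eta}$ of the continuous unitary representations of $G$. The norm of such a function is the infimum of the products $\norm{\xi}\norm{\eta}$. The Fourier algebra $A(G)$ is a closed ideal of $B(G)$, and its dual is the von Neumann algebra $\VN(G)$ generated by the left regular representation $\lambda$. The Tauberian theorem says that a closed ideal of $A(G)$ with no common zero is all of $A(G)$.

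If $G$ is amenable, $A(G)$ has an approximate identity bounded by $1$, which tends to $1$ uniformly on compact sets, and the multiplier algebra $MA(G)$ equals $B(G)$ isometrically. For any $G$, the idempotents of $B(G)$ are the indicators of the sets in the \emph{open coset ring}, the Boolean algebra generated by the cosets of open subgroups \cite{host}.

We write $u\cdot T=M_u^*(T)$ for $u\in MA(G)$ and $T\in\VN(G)$. By \cite{renaud}, there is a state $m$ of $\VN(G)$ such that
\begin{equation}\label{mean}
m(u\cdot T)=u(e)\,m(T)
\end{equation}
for all $u\in A(G)$ and $T\in\VN(G)$. Multiplying by some $v\in A(G)$ with $v(e)=1$, we see that \eqref{mean} holds for all $u\in MA(G)$.

\subsubsection{Schur multipliers and completely bounded multipliers}
A function $\varphi$ on $X\times X$ is a \emph{Schur multiplier} if entrywise multiplication by $\varphi$ is bounded on $\LL(\ell^2(X))$. Its norm is the supremum of the norms of its restrictions to the finite sets $F\times F$. By Grothendieck's theorem \cite[Theorem 5.1]{pisier}, this is also the infimum of $\norm{\xi}_\infty\norm{\eta}_\infty$ over all Hilbert space factorizations $\varphi(y,x)=\ip{\xi(x),\eta(y)}$.

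A multiplier $u$ belongs to $M_{cb}A(G)$ if the map $(T_{ij})\mapsto(u\cdot T_{ij})$ is bounded on $\VN(G)\mathbin{\overline\otimes}\LL(\ell^2)$, and $\norm{u}_{cb}$ is the norm of this map. We say that $M_u$ has \emph{completely closed range} (with constant $C$) if this map has closed range (with constant $C$).

\begin{theorem}[\cite{bf}; see also {\cite[Section 0]{ch}}]\label{T:BF}
A continuous function $u$ on $G$ belongs to $M_{cb}A(G)$, with $\norm{u}_{cb}\le K$, if and only if $(u(x_ix_j^{-1}))_{i,j}$ has Schur multiplier norm at most $K$ for all $n$ and all $x_1,\dots,x_n\in G$.
\end{theorem}

\subsection{Preliminaries on groupoids}
Groupoids will let us treat groups and matrices at the same time. Throughout, $\Gamma$ is a groupoid with set of units $X$ and domain and range maps $d,r\colon\Gamma\to X$. Each isotropy group $d^{-1}(x)\cap r^{-1}(x)$ carries a group topology. There is no topology on $X$.

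A \emph{representation} $\pi$ consists of Hilbert spaces $\h^\pi_x$, $x\in X$, and unitaries $\pi(\gamma)\colon\h^\pi_{d(\gamma)}\to\h^\pi_{r(\gamma)}$ that respect products and are strongly continuous on each isotropy group. A \emph{section} is a bounded family of vectors $\xi(x)\in\h_x^\pi$. An \emph{intertwiner} from $\pi$ to $\rho$ is a bounded family of operators $T_x\colon\h_x^\pi\to\h_x^\rho$ with $T_{r(\gamma)}\pi(\gamma)=\rho(\gamma)T_{d(\gamma)}$.

As in \cite{renault}, $B(\Gamma)$ is the space of coefficients
\[
\pi_\xi^\eta(\gamma)=\ip{\pi(\gamma)\xi(d(\gamma)),\eta(r(\gamma))},
\]
normed by the infimum of $\norm{\xi}_\infty\norm{\eta}_\infty$. Direct sums, tensor products and conjugates of representations show that it is a unital Banach algebra, closed under complex conjugation. It contains $f\circ d$ and $f\circ r$ for all $f\in\ell^\infty(X)$.

For a locally compact group this is the usual $B(G)$. For $\Gamma=X\times X$ it is the algebra of Schur multipliers. If $\Gamma$ is a disjoint union of groupoids $\Gamma_k$, then $B(\Gamma)$ is the $\ell^\infty$-sum of the algebras $B(\Gamma_k)$.

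\begin{definition}
A unital Banach $B(\Gamma)$-module $E$ is \emph{isometric} if, for each $u\in B(\Gamma)$, the operator $a\mapsto ua$ on $E$ has norm $\norm{u}$.
\end{definition}
The examples we need are $B(G)$ over itself, $A(G)$ over $B(G)$ for amenable $G$, and $\LL(\ell^2(X))$ over the Schur multipliers.

\section{Closed ranges and the spectrum of $B(\Gamma)$}
Let $\Delta$ be the compact space of characters of $B(\Gamma)$. We write $u(s)$ for the value of $s\in\Delta$ at $u$. The points of $\Gamma$ define characters, and we denote by $S$ their closure in $\Delta$.

\subsection{Characters as operators}
For an ultrafilter $p$ on $X$, let $\h_p^\pi$ be the Hilbert space ultraproduct of the spaces $\h_x^\pi$. Its vectors are classes of sections, with $\ip{\xi,\zeta}=\lim_p\ip{\xi(x),\zeta(x)}$. We use the same letter for a section and its class. Every vector has a representative whose supremum norm equals the norm of the vector. Intertwiners act on ultraproducts, and $\h_p^\pi\otimes\h_p^\rho$ is a closed subspace of $\h_p^{\pi\otimes\rho}$.

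\begin{definition}
Let $p,q$ be ultrafilters on $X$. A \emph{multiplicative family} $s\colon p\to q$ assigns to each representation $\pi$ a contraction $s_\pi\colon\h_p^\pi\to\h_q^\pi$ in such a way that:
\begin{itemize}
\item[(a)] $s_\rho T=Ts_\pi$ for each intertwiner $T$ from $\pi$ to $\rho$;
\item[(b)] $s_{\pi\otimes\rho}(\xi\otimes\zeta)=s_\pi\xi\otimes s_\rho\zeta$ for all $\xi,\zeta$, and likewise for the adjoints;
\item[(c)] $s_\pi=1$ for the trivial representation on $\C$.
\end{itemize}
\end{definition}

When $\Gamma$ is a group there are no ultraproducts, and the next result is part of Walter's description of the spectrum of $B(G)$, see \cite{walter}.

\begin{proposition}\label{P:char}
The formula $\pi_\xi^\eta(s)=\ip{s_\pi\xi,\eta}$ defines a bijection between multiplicative families and characters of $B(\Gamma)$.
\end{proposition}
\begin{proof}
Let $s$ be a multiplicative family. By (a), $s_{\pi\oplus\rho}=s_\pi\oplus s_\rho$. So the formula defines a linear functional provided that $\pi_\xi^\eta=0$ implies $\ip{s_\pi\xi,\eta}=0$. Let $P_x$ be the projection onto the closed span of $\{\pi(\gamma)\xi(d(\gamma)):r(\gamma)=x\}$. Then $P$ is an intertwiner with $P\xi=\xi$. If $\pi_\xi^\eta=0$, then $P\eta=0$, and $\ip{s_\pi\xi,\eta}=\ip{Ps_\pi\xi,\eta}=0$. The functional is a character by (b) and (c). Its values at $f\circ d$ and $f\circ r$ are $\lim_pf$ and $\lim_qf$, so it determines $p$, $q$ and every $s_\pi$.

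Conversely, let $\chi$ be a character. There are ultrafilters $p,q$ with $\chi(f\circ d)=\lim_pf$ and $\chi(f\circ r)=\lim_qf$ for $f\in\ell^\infty(X)$. The sesquilinear form $\chi(\pi_\xi^\eta)$ is bounded by $\norm{\xi}_\infty\norm{\eta}_\infty$. It does not change if $\xi$ is multiplied by the indicator of a set in $p$, or $\eta$ by that of a set in $q$. It is therefore given by a contraction $s_\pi\colon\h_p^\pi\to\h_q^\pi$. Property (a) follows from $\rho_{T\xi}^\eta=\pi_\xi^{T^*\eta}$, and (c) is clear.

For (b), let $\xi,\zeta,\Theta$ be sections of $\pi,\rho,\pi\otimes\rho$, all bounded by $1$. We must show that
\begin{equation}\label{tensor}
\ip{s_{\pi\otimes\rho}(\xi\otimes\zeta),\Theta}=\ip{s_\pi\xi\otimes s_\rho\zeta,\Theta}.
\end{equation}
Take Schmidt decompositions $\Theta(x)=\sum_jc_j(x)\,e_j(x)\otimes f_j(x)$, with $c_1(x)\ge c_2(x)\ge\dots\ge0$. Fix $n$ and write $\Theta=\Theta'+\Theta''$, where $\Theta'$ is the sum of the first $n$ terms. Since $\chi$ is multiplicative, \eqref{tensor} holds for $\Theta'$. Since $c_j(x)^2\le1/n$ for $j>n$, the right-hand side for $\Theta''$ has modulus at most $n^{-1/2}$. The left-hand side for $\Theta''$ is $\chi(v)$, where $v=(\pi\otimes\rho)_{\xi\otimes\zeta}^{\Theta''}$.

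We estimate the spectral radius of $v$. The projection $Q_k$ onto symmetric tensors is an intertwiner of $\pi^{\otimes k}$ that fixes $\xi^{\otimes k}$. Viewing $v^k$ as a coefficient of $\pi^{\otimes k}\otimes\rho^{\otimes k}$, we get
\[
\norm{v^k}^2\le\sup_x\norm{(Q_k\otimes1)\Theta''(x)^{\otimes k}}^2=\sup_x\Tr(Q_kD_x^{\otimes k}),
\]
where $D_x=\sum_{j>n}c_j(x)^2\ip{\cdot,e_j(x)}e_j(x)$. This trace is the coefficient of $z^k$ in $\prod_{j>n}(1-c_j(x)^2z)^{-1}$. As $(1-a)^{-1}\le\exp(2a)$ for $0\le a\le1/2$, the product is at most $\exp(n)$ at $z=n/2$. Hence $\norm{v^k}^2\le\exp(n)(2/n)^k$ for all $k$, and $|\chi(v)|\le(2/n)^{1/2}$. Letting $n\to\infty$ proves \eqref{tensor}. The argument for the adjoints is the same, with the two sections interchanged.
\end{proof}

From now on we identify characters with multiplicative families and omit the subscript $\pi$. A character is called a projection, a partial isometry or a unitary if all of its operators are. We write $s|s|^z$, $s^*s$, and so on, for the families obtained by performing these operations for each $\pi$.

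Adjoints and compositions of characters are clearly characters. Condition (b) says that $s_{\pi\otimes\rho}$ is block diagonal, with $s_\pi\otimes s_\rho$ as one block. Polar decompositions and complex powers respect direct sums, tensor products and intertwining relations that hold together with their adjoints. Therefore the partial isometry in the polar decomposition of a character $s$ is a character, and so is $|s|^z$ for $\operatorname{Re}z\ge0$. Here we put $0^z=0$, so that $|s|^0$ is the support projection of $|s|$.

On the characters from $p$ to $q$, the topology of $\Delta$ is that of weak operator convergence. Composition with a fixed character $b$ is continuous wherever it is defined, since
\begin{equation}\label{transl}
\pi_\xi^\eta(sb)=\pi_{b\xi}^\eta(s),\qquad \pi_\xi^\eta(bs)=\pi_\xi^{b^*\eta}(s),
\end{equation}
where $b\xi$ and $b^*\eta$ stand for any representing sections.

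For a contraction $s$, let $|s|^\infty=\lim_k(s^*s)^k$. This is the projection onto $\{\zeta:\norm{s\zeta}=\norm{\zeta}\}$. We call $s^\circ=s|s|^\infty$ the \emph{isometric part} of $s$. A product $ts$ preserves the norm of $\zeta$ exactly when $s$ preserves the norm of $\zeta$ and $t$ preserves that of $s\zeta$. It follows that
\begin{equation}\label{circ}
(ts)^\circ=(t^\circ s)^\circ=(ts^\circ)^\circ .
\end{equation}

\begin{lemma}\label{L:S}
The set $S$ contains the identity $1_p\colon p\to p$ for each $p$, and is closed under adjoints and compositions. In particular, $s\in S$ implies $|s|^\infty\in S$ and $s^\circ\in S$.
\end{lemma}
\begin{proof}
The character $1_p$ is the limit of the units along $p$. If $\gamma_\alpha\to s$, then $\gamma_\alpha^{-1}\to s^*$.

Let $s\colon p\to q$ and $t\colon q\to q'$ belong to $S$. Fix $\eps>0$ and finitely many coefficients $u_j=(\pi_j)_{\xi_j}^{\eta_j}$. Put $v_j=(\pi_j)_{s\xi_j}^{\eta_j}$, so that $v_j(t)=u_j(ts)$. Then $t$ is in the closure of
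\[
R=\{\gamma\in\Gamma:|v_j(\gamma)-u_j(ts)|<\eps\text{ for all }j\},
\]
so $A=d(R)$ belongs to $q$. For $y\in A$ choose $\alpha_y\in R$ with $d(\alpha_y)=y$, and put $\theta_j(y)=\pi_j(\alpha_y)^{-1}\eta_j(r(\alpha_y))$. Put $\theta_j=0$ off $A$, and $v_j'=(\pi_j)_{\xi_j}^{\theta_j}$. Then $v_j'(s)=\lim_{y\to q}v_j(\alpha_y)$ is within $\eps$ of $u_j(ts)$. Since $s\in S$ and $A\in q$, there is $\gamma$ with $r(\gamma)\in A$ and $|v_j'(\gamma)-v_j'(s)|<\eps$ for all $j$. As $v_j'(\gamma)=u_j(\alpha_{r(\gamma)}\gamma)$, we conclude that $ts\in S$.
\end{proof}

\subsection{Closed ranges and maximal characters}
Let $v\colon p\to q$ be a partial isometry in $\Delta$. A character $t\colon p\to q$ \emph{extends} $v$ if $tv^*v=v$. Since $t$ is a contraction, it is then the direct sum of $v$ and a contraction from $\ker v$ to $\ker v^*$. In particular $vv^*t=v$, and the partial isometry in the polar decomposition of $t$ also extends $v$.

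\begin{definition}
A character is \emph{maximal} if it is a partial isometry and has no extension in $\Delta$ other than itself. The closure of the set of maximal characters is denoted by $\partial$.
\end{definition}

Every partial isometry in $\Delta$ has a maximal extension. Indeed, the members of a chain of partial isometries have a common extension by compactness of $\Delta$, and its polar part is an upper bound. Zorn's lemma gives an extension $w$ that is maximal among partial isometries. If $t$ extends $w$, its polar part must be $w$, so $t$ vanishes on $\ker w$ and $t=w$. Note also that composing a maximal character with a unitary one, on either side, gives a maximal character.

\begin{lemma}\label{L:boundary}
If $s\in S$ and $\tau\in\mathbb R$, then $s|s|^{i\tau}\in\partial$. In particular, $S\subseteq\partial$.
\end{lemma}
\begin{proof}
Let $s\colon p\to q$ and $t=s|s|^{i\tau}=|s^*|^{i\tau}s$. Choose maximal extensions $w$ of $|s|^{i\tau}$ and $w'$ of $|s^*|^{i\tau}$. Then $sw=s|s|^0w=t$ and, similarly, $w's=t$.

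Fix $\eps>0$ and finitely many coefficients $u_j=(\pi_j)_{\xi_j}^{\eta_j}$. The functions $v_j=(\pi_j)_{w\xi_j}^{\eta_j}$ and $v_j'=(\pi_j)_{\xi_j}^{(w')^*\eta_j}$ both take the value $u_j(t)$ at $s$. So $s$ is in the closure of the set $R$ of those $\gamma\in\Gamma$ for which all $v_j(\gamma)$ and $v_j'(\gamma)$ are within $\eps$ of $u_j(t)$.

Let $M$ be a maximal subset of $R$ on which both $d$ and $r$ are injective. The function $(1-\cf_{d(M)}\circ d)(1-\cf_{r(M)}\circ r)$ vanishes on $R$, and hence at $s$. Thus $d(M)\in p$ or $r(M)\in q$.

The limit $b$ of any ultrafilter on $M$ is a unitary character, because $b\xi$ is represented by the section $r(\gamma)\mapsto\pi(\gamma)\xi(d(\gamma))$, $\gamma\in M$. If $d(M)\in p$, we can choose $b$ with domain $p$. Then $bw$ is maximal, and $u_j(bw)=v_j(b)$ is within $\eps$ of $u_j(t)$ for all $j$. If $r(M)\in q$, we choose $b$ with range $q$ and use $u_j(w'b)=v_j'(b)$ instead.
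\end{proof}

In the next two propositions, $E$ is an isometric $B(\Gamma)$-module and $u_1,\dots,u_n\in B(\Gamma)$ are such that $u_1E+\dots+u_nE$ is closed. Thus there is $C>0$ such that
\begin{equation}\label{closed}
\text{each }a\in\sum_ju_jE\text{ is of the form }\sum_ju_ja_j\text{ with }\sum_j\norm{a_j}\le C\norm{a}.
\end{equation}
We put $N(s)=\max_j|u_j(s)|$, which is a continuous function on $\Delta$.

\begin{proposition}\label{P:gap}
For each $w\in\partial$, either $N(w)=0$ or $N(w)\ge1/C$.
\end{proposition}
\begin{proof}
By continuity, we may assume that $w\colon p\to q$ is maximal. Suppose that $N(w)>0$ and fix $\eps>0$. The set
\[
\mathcal P=\{\phi\in B(\Gamma):\norm{\phi}\le1,\ \phi(w)=1\}
\]
is convex, contains $1$ and is closed under products. It contains $\cf_A\circ d$ for $A\in p$ and $\cf_A\circ r$ for $A\in q$. It also contains $\pi_\xi^{w\xi}$, with suitable representatives, for each unit vector $\xi$ in the initial space of $w_\pi$. A character that equals $1$ on $\mathcal P$ therefore extends $w$, and so it is $w$.

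It follows that the $u_j$ and the functions $1-\phi$, $\phi\in\mathcal P$, have no common zero in $\Delta$. Hence
\[
1=f_0+\sum_{l=1}^Lb_l(1-\phi_l),\qquad f_0\in\sum_ju_jB(\Gamma),\quad b_l\in B(\Gamma),\quad\phi_l\in\mathcal P.
\]
The mean $\phi_{[k]}=\frac1k(\phi+\dots+\phi^k)$ of any $\phi\in\mathcal P$ lies in $\mathcal P$ and satisfies $\norm{(1-\phi)\phi_{[k]}}\le2/k$. So, for large $k$, the function $f=f_0\prod_l(\phi_l)_{[k]}$ satisfies
\[
f\in\sum_ju_jB(\Gamma),\qquad f(w)=1,\qquad\norm{f}\le1+\eps .
\]

For each $t\ne w$ there is $\phi\in\mathcal P$ with $\phi(t)\ne1$, and then $(1+\phi)/2\in\mathcal P$ has modulus less than $1$ at $t$. A finite product of such functions has modulus less than $1$ on the compact set $\{N\ge N(w)+\eps\}$. A high power $\psi\in\mathcal P$ of this product satisfies $|u_j\psi|\le N(w)+\eps$ on $\Delta$, for all $j$. By the spectral radius formula, there is $D$ such that
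\[
\norm{(u_{j_1}\psi)\cdots(u_{j_k}\psi)}\le D(N(w)+2\eps)^k\quad\text{for all }k\text{ and all }j_1,\dots,j_k.
\]

Let $a\in E$. Since $fE\subseteq\sum_ju_jE$, we can apply \eqref{closed} $k$ times to write
\[
f^ka=\sum u_{j_1}\cdots u_{j_k}a_{j_1\dots j_k},\qquad\sum\norm{a_{j_1\dots j_k}}\le C^k(1+\eps)^k\norm{a}.
\]
Multiplying by $\psi^k$, and using that $E$ is isometric, we obtain
\[
1=(f\psi)^k(w)\le\norm{(f\psi)^k}\le D\bigl(C(1+\eps)(N(w)+2\eps)\bigr)^k .
\]
Taking $k$-th roots and letting $k\to\infty$, and then $\eps\to0$, gives $CN(w)\ge1$.
\end{proof}

\begin{proposition}\label{P:iso}
Let $s\in S$. Then $N(s)=0$ if and only if $N(s^\circ)=0$.
\end{proposition}
\begin{proof}
By the spectral theorem, there are complex measures $\nu_j$ on $(0,1]$ with
\[
u_j(s|s|^z)=\int a^z\,d\nu_j(a)\quad(\operatorname{Re}z\ge0),\qquad u_j(s^\circ)=\nu_j(\{1\}).
\]
It suffices to show that each of the two conditions forces all the $\nu_j$ to vanish.

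Suppose that $N(s)=0$. The continuous function $\tau\mapsto N(s|s|^{i\tau})$ vanishes at $0$. By Lemma \ref{L:boundary} and Proposition \ref{P:gap}, it omits the interval $(0,1/C)$. So it vanishes identically, and $\nu_j=0$ by uniqueness of Fourier transforms.

Suppose that $N(s^\circ)=0$. The characters $s|s|^{2k}$ belong to $S\subseteq\partial$ and tend to $s^\circ$. So $N(s|s|^{2k})=0$ for all large $k$, and $\nu_j=0$ by the Weierstrass theorem.
\end{proof}

\subsection{Closed ranges and idempotents}
We now show that the property found in Proposition \ref{P:iso} produces an idempotent. We first work over a fixed ultrafilter $p$.

Let $S_p$ be the compact set of characters in $S$ with domain $p$. It is the intersection of the compact sets $\{s\in S:(\cf_A\circ d)(s)=1\}$, $A\in p$. Hence
\begin{equation}\label{nbhd}
\text{each neighbourhood of }S_p\text{ in }S\text{ contains }d^{-1}(A)\text{ for some }A\in p.
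\end{equation}
Let $\mathcal C$ be the additive group of continuous functions $h\colon S_p\to\Z$ with $h(s)=h(s^\circ)$ for all $s$. Since $\bar u(s)=\overline{u(s)}$ on $S$, the Stone--Weierstrass theorem provides, for each $h\in\mathcal C$, a coefficient with
\begin{equation}\label{approx}
|h-\pi_\xi^\eta|<\tfrac14\text{ on }S_p,\qquad\norm{\eta}_\infty\le1 .
\end{equation}

Let $\mathcal Q$ be the set of projections $P\colon p\to p$ that belong to $S$. If $P,Q\in\mathcal Q$, then $P\wedge Q=(PQ)^\circ\in\mathcal Q$. For $h\in\mathcal C$, define $(R_Ph)(s)=h(sP)$. By \eqref{transl} and \eqref{circ}, $R_P$ maps $\mathcal C$ into $\mathcal C$, and $R_PR_Q=R_{P\wedge Q}$. So the maps $R_P$ are commuting idempotents.

\begin{lemma}\label{L:finite}
For each $h\in\mathcal C$, the set $\{R_Ph:P\in\mathcal Q\}$ is finite.
\end{lemma}
\begin{proof}
Suppose that the functions $R_{P_k}h$, $k\in\N$, are distinct. Limits, and the words ``almost all'', refer to a fixed free ultrafilter on $\N$. The character $t=\lim P_k\in S$ consists of positive contractions, and $Q=|t|^\infty\in\mathcal Q$ projects onto its fixed vectors. Since $\ip{t\zeta,\zeta}=\lim\norm{P_k\zeta}^2$, we have
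\begin{equation}\label{fixed}
Q\zeta=\zeta\iff\lim\norm{P_k\zeta}=\norm{\zeta}\iff\lim\norm{P_k\zeta-\zeta}=0 .
\end{equation}

Take $\xi$ as in \eqref{approx}. For almost all $k$ we have $\norm{P_kQ\xi-Q\xi}<1/2$. For such $k$, the integers $h(sP_kQ)$ and $h(sQ)$ differ by less than $1$, so they agree for every $s\in S_p$. The function $g=h-R_Qh\in\mathcal C$ thus satisfies
\[
R_{P_k}g=R_{P_k}h-R_Qh\ne0\quad\text{for almost all }k.
\]
For these $k$ choose $s_k\in S_p$ with $g(s_kP_k)\ne0$, and let $s=\lim s_kP_k\in S_p$. As $g$ is continuous and integer valued, $g(s^\circ)=g(s)\ne0$.

Let $\zeta$ be a unit vector, in any representation, with $\norm{s\zeta}=1$. Represent $s\zeta$ by a section $\theta$ bounded by $1$. Then
\[
1=\ip{s\zeta,\theta}=\lim|\ip{s_kP_k\zeta,\theta}|\le\lim\norm{P_k\zeta},
\]
so $Q\zeta=\zeta$ by \eqref{fixed}. This shows that $s^\circ Q=s^\circ$. Then $g(s^\circ)=h(s^\circ)-h(s^\circ Q)=0$, a contradiction.
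\end{proof}

Call $h\in\mathcal C$ \emph{pure} if $R_Ph\in\{0,h\}$ for all $P\in\mathcal Q$.

\begin{lemma}\label{L:pure}
Each pure $h\in\mathcal C$ agrees on $S_p$ with an integer valued element of $B(\Gamma)$.
\end{lemma}
\begin{proof}
The set $\{P\in\mathcal Q:R_Ph=h\}$ contains $1_p$ and is stable under $\wedge$. As a decreasing net, it converges to its infimum $P_0\in\mathcal Q$, and $R_{P_0}h=h$ by continuity. We may therefore replace $\xi$ by $P_0\xi$ in \eqref{approx} and assume that $P_0\xi=\xi$. Put $u=\pi_\xi^\eta$.

For each section $\theta$ of $\pi$, the function
\[
D_\theta(\gamma)=\norm{\pi(\gamma)\xi(d(\gamma))-\theta(r(\gamma))}^2
\]
belongs to $B(\Gamma)$. Its value at $s\in S_p$ is $\norm{\xi}^2-2\operatorname{Re}\ip{s\xi,\theta}+\norm{\theta}^2$, where $\norm{\theta}$ is computed along the range of $s$. Suppose that $h(s)\ne0$, and let $P=|s|^\infty$. Then $(R_Ph)(s)=h(s^\circ)\ne0$, so $R_Ph=h$ and $P\ge P_0$. Hence $\norm{s\xi}=\norm{\xi}$, and $D_\theta(s)=0$ when $\theta$ represents $s\xi$.

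By compactness, the set $\{h\ne0\}$ is covered by finitely many open sets $\{D_{\theta_l}<1/16\}$, $1\le l\le L$. By \eqref{nbhd} there is $A\in p$ such that, for every $\gamma\in d^{-1}(A)$:
\begin{itemize}
\item[(i)] $|u(\gamma)-k(\gamma)|<1/4$ for a unique integer $k(\gamma)$;
\item[(ii)] if $k(\gamma)\ne0$, then $D_{\theta_l}(\gamma)<1/16$ for some $l$.
\end{itemize}
Put $k=0$ off $d^{-1}(A)$. We show that the bounded function $k$ is in $B(\Gamma)$. It then agrees with $h$ on $S_p$, by (i) and \eqref{approx}.

For $\gamma\in\Gamma$, let $k_\gamma$ be the function $\alpha\mapsto k(\alpha\gamma)$ on $d^{-1}(r(\gamma))$. If $\gamma,\gamma'\in d^{-1}(A)$ have the same range, then (i) gives
\begin{equation}\label{rigid}
\norm{\pi(\gamma)\xi(d(\gamma))-\pi(\gamma')\xi(d(\gamma'))}<\tfrac12\ \Longrightarrow\ k_\gamma=k_{\gamma'} .
\end{equation}
Let $\Omega_y=\{k_\gamma:r(\gamma)=y\}$. Each $\beta\in\Gamma$ defines a bijection $k_\gamma\mapsto k_{\beta\gamma}$ from $\Omega_{d(\beta)}$ to $\Omega_{r(\beta)}$. By \eqref{rigid} and the continuity of $\pi$, the stabilizer of each element of $\Omega_y$ is open in the isotropy group at $y$. So we obtain a representation $\rho$ of $\Gamma$ on the spaces $\ell^2(\Omega_y)$.

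By (ii) and \eqref{rigid}, at most $L$ elements $\omega\in\Omega_y$ satisfy $\omega(y)\ne0$. Therefore
\[
\xi'(x)=\delta_{k_x},\qquad\eta'(y)=\sum_{\omega\in\Omega_y}\omega(y)\,\delta_\omega
\]
are bounded, and $\rho_{\xi'}^{\eta'}(\gamma)=k_\gamma(r(\gamma))=k(\gamma)$.
\end{proof}

\begin{proposition}\label{P:integer}
Let $h\colon S\to\Z$ be continuous, with $h(s)=h(s^\circ)$ for all $s\in S$. Then $h$, as a function on $\Gamma$, belongs to $B(\Gamma)$.
\end{proposition}
\begin{proof}
Fix $p$ and let $h_p\in\mathcal C$ be the restriction of $h$ to $S_p$. The maps $R_P$ leave the finite set $\{R_Qh_p:Q\in\mathcal Q\}$ invariant. So they have only finitely many distinct restrictions $R_1,\dots,R_m$ to the subgroup generated by this set. Expanding
\[
h_p=\prod_{l=1}^m\bigl(R_l+(I-R_l)\bigr)h_p
\]
writes $h_p$ as a finite sum of pure functions. By Lemma \ref{L:pure}, $h$ agrees on $S_p$ with an integer valued $k_p\in B(\Gamma)$. The set $\{h=k_p\}$ is open in $S$, so it contains $d^{-1}(A_p)$ for some $A_p\in p$.

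As $p$ was an arbitrary ultrafilter, finitely many sets $A_{p_1},\dots,A_{p_J}$ cover $X$. Choose a partition of $X$ into sets $B_j\subseteq A_{p_j}$. Then $h=\sum_j(\cf_{B_j}\circ d)\,k_{p_j}$ on $\Gamma$.
\end{proof}

\begin{theorem}\label{T:main}
Let $E$ be an isometric $B(\Gamma)$-module, let $u_1,\dots,u_n\in B(\Gamma)$ and let $Z\subseteq\Gamma$ be their common zero set. If $u_1E+\dots+u_nE$ is closed, then $\cf_Z\in B(\Gamma)$.

Moreover, if $\norm{u_j}\le1$ for all $j$ and \eqref{closed} holds, then $\norm{1-\cf_Z}\le K(n,C)$, a constant that depends only on $n$ and $C$.
\end{theorem}
\begin{proof}
Let $h$ be the indicator of $\{s\in S:N(s)\ne0\}$. It is continuous by Lemma \ref{L:boundary} and Proposition \ref{P:gap}, and $h(s)=h(s^\circ)$ by Proposition \ref{P:iso}. Proposition \ref{P:integer} shows that $1-\cf_Z\in B(\Gamma)$.

If there were no bound $K(n,C)$, we would have examples $\Gamma_k$, $E_k$, $u_{1,k},\dots,u_{n,k}$, all with constant $C$, for which $\norm{1-\cf_{Z_k}}\to\infty$. Let $\Gamma$ be the disjoint union of the $\Gamma_k$, let $E$ be the $\ell^1$-sum of the $E_k$, and let $u_j$ equal $u_{j,k}$ on $\Gamma_k$. Then $E$ is an isometric $B(\Gamma)$-module and \eqref{closed} holds. The first part gives $\sup_k\norm{1-\cf_{Z_k}}<\infty$, a contradiction.
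\end{proof}

\section{Multipliers with closed range}
We now apply Theorem \ref{T:main} to groups and to matrices. Throughout this section, $K(C)=C\,K(1,C)^2$.

\subsection{Finitely generated ideals of $B(G)$}
\begin{theorem}\label{T:ideals}
Let $G$ be a locally compact group and let $u_1,\dots,u_n\in B(G)$. If $\sum_ju_jB(G)$ is closed, then the common zero set $Z$ of the $u_j$ belongs to the open coset ring. If $G$ is amenable, the following assertions are equivalent:
\begin{enumerate}
\item $\sum_ju_jA(G)$ is closed.
\item $\sum_ju_jB(G)$ is closed.
\item $\sum_ju_jB(G)=hB(G)$ for an idempotent $h\in B(G)$.
\end{enumerate}
\end{theorem}
\begin{proof}
The first statement follows from Theorem \ref{T:main}, with $E=B(G)$, and Host's theorem. Assertion (3) clearly implies (1) and (2).

Let $G$ be amenable, assume (1) or (2), and let $J$ be the corresponding closed ideal. By Theorem \ref{T:main}, $h=1-\cf_Z\in B(G)$. The ideal $J_0=\overline{\sum_ju_jA(G)}$ is contained in $hA(G)$, so $J_0+(1-h)A(G)$ is a closed ideal of $A(G)$. It has no common zero, and the Tauberian theorem gives $hA(G)=J_0\subseteq J$.

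Let $(a_\alpha)$ be a bounded approximate identity of $A(G)$. Since $J$ is closed, $ha_\alpha=\sum_ju_jv_{j,\alpha}$ for some bounded nets $(v_{j,\alpha})_\alpha$ in $B(G)$. Pass to a subnet along which they have weak$^*$ limits $v_j$. Testing against $L^1(G)$, we get $h=\sum_ju_jv_j$. As $u_j=hu_j$ for all $j$, (3) follows.
\end{proof}

\begin{corollary}\label{C:amenable}
Let $G$ be an amenable locally compact group and let $u\in B(G)$. Then $uA(G)$ is closed if and only if $u$ is the product of an idempotent and an invertible element of $B(G)$. If $\norm{u}\le1$ and $M_u$ has closed range with constant $C$, then $\norm{u^\dagger}\le K(C)$.
\end{corollary}
\begin{proof}
Sufficiency is clear. If $uA(G)$ is closed, the preceding proof gives $v\in B(G)$ with $uv=h=1-\cf_Z$. So $u^\dagger=hv\in B(G)$, and Lemma \ref{L:elem} applies. For $a\in A(G)$, write $ha=ub$ with $\norm{b}\le C\norm{h}\norm{a}$. Then $u^\dagger a=hb$, so $\norm{u^\dagger}\le C\norm{h}^2\le K(C)$.
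\end{proof}

The theorem stated in \cite{ulger} asserts that this factorization holds for the multipliers with closed range of any Banach algebra with a bounded approximate identity in which each proper closed ideal lies in a proper closed ideal with a bounded approximate identity. These hypotheses do not suffice, so Corollary \ref{C:amenable} cannot be obtained from them.

\begin{example}\label{ex:ulger}
There is a commutative semisimple Banach algebra that satisfies these hypotheses and has a multiplier with closed range which is not the product of an idempotent and an invertible multiplier.
\end{example}
\begin{proof}
Choose $t\in A(\Z)$ with no zeros and with $\norm{t}\le1$. Let
\[
\mathcal A=\{(b+ta,\,b):a,b\in A(\Z)\},\qquad\norm{(b+ta,\,b)}=\norm{a}+\norm{b}.
\]
With pointwise operations, this is a Banach algebra of functions on two disjoint copies of $\Z$. If $(a_\alpha)$ is a bounded approximate identity of $A(\Z)$, the pairs $(a_\alpha,a_\alpha)$ form one for $\mathcal A$. The finitely supported functions belong to $\mathcal A$ and are dense. So a proper closed ideal omits some point mass $\delta$, and is then contained in the ideal $(1-\delta)\mathcal A$, which has a bounded approximate identity.

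The map $T(f,g)=(tf,0)$ is a contractive multiplier of $\mathcal A$. Its range is the closed ideal $\{(ta,0):a\in A(\Z)\}$. If $T$ were the product of an idempotent and an invertible multiplier, the idempotent would be $(f,g)\mapsto(f,0)$. Applying it to $(t,t)\in\mathcal A$ gives $t=ta$ for some $a\in A(\Z)$. This is impossible, since $1\notin A(\Z)$.
\end{proof}

\subsection{Schur multipliers}
\begin{theorem}\label{T:schur}
Let $X$ be a set and let $\varphi$ be a Schur multiplier on $X\times X$. The following assertions are equivalent:
\begin{enumerate}
\item $\varphi$ has closed range on $\LL(\ell^2(X))$.
\item $\varphi^\dagger$ is a Schur multiplier.
\item $\varphi$ is the product of an idempotent and an invertible Schur multiplier.
\end{enumerate}
If $\norm{\varphi}\le1$ and the range is closed with constant $C$, then $\norm{\varphi^\dagger}\le K(C)$.
\end{theorem}
\begin{proof}
Assertions (2) and (3) are equivalent by Lemma \ref{L:elem}, and they imply (1). Assume (1), with constant $C$. By Theorem \ref{T:main}, the indicator $h$ of $\{\varphi\ne0\}$ is a Schur multiplier. If $a$ is a finitely supported matrix, the entrywise product $ha=\varphi(\varphi^\dagger a)$ is in the range. So $ha=\varphi b$ with $\norm{b}\le C\norm{h}\norm{a}$, and $\varphi^\dagger a=hb$. Thus $\varphi^\dagger$ is a Schur multiplier of norm at most $C\norm{h}^2$, which is at most $K(C)$ if $\norm{\varphi}\le1$.
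\end{proof}

\subsection{Completely bounded multipliers}
Passing through finite matrices removes the need for amenability.

\begin{theorem}\label{T:cb}
Let $G$ be a locally compact group and let $u\in M_{cb}A(G)$. The following assertions are equivalent:
\begin{enumerate}
\item $M_u$ has completely closed range.
\item $u$ is the product of an idempotent and an invertible element of $M_{cb}A(G)$.
\item $0$ is not an accumulation point of the spectrum of $u$ in $M_{cb}A(G)$.
\end{enumerate}
If $\norm{u}_{cb}\le1$ and \textup{(1)} holds with constant $C$, then $\norm{u^\dagger}_{cb}\le K(C)$.
\end{theorem}
\begin{proof}
Assertion (2) implies (1). By Lemma \ref{L:elem}, it remains to prove the last statement. Fix $x_1,\dots,x_n\in G$ and put $\varphi_{ij}=u(x_ix_j^{-1})$. By Theorem \ref{T:BF}, $\varphi$ has Schur multiplier norm at most $1$. Let $U(T)=(u\cdot T_{ij})$ on $M_n(\VN(G))$. Compression to a corner shows that $U$ has closed range with constant $C$.

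With $m$ as in \eqref{mean}, define $J\colon M_n\to M_n(\VN(G))$ and $Q\colon M_n(\VN(G))\to M_n$ by
\[
J(a)=\bigl(a_{ij}\lambda(x_ix_j^{-1})\bigr),\qquad Q(T)=\bigl(m(\lambda(x_i)^*T_{ij}\lambda(x_j))\bigr).
\]
If $W$ is the diagonal unitary with entries $\lambda(x_i)$, then $J(a)=W(a\otimes1)W^*$ and $Q(T)=(\mathrm{id}\otimes m)(W^*TW)$. So $J$ and $Q$ are contractions and $QJ$ is the identity. Clearly $UJ(a)=J(\varphi a)$. Moreover,
\[
\lambda(x)^*(u\cdot T)\lambda(y)=u_{x,y}\cdot\bigl(\lambda(x)^*T\lambda(y)\bigr),\qquad\text{where }u_{x,y}(g)=u(xgy^{-1}),
\]
as one checks for $T=\lambda(g)$ and extends by weak$^*$ continuity. By \eqref{mean}, it follows that $QU(T)=\varphi\,Q(T)$.

Let $a\in\varphi M_n$. Then $J(a)$ is in the range of $U$, so $J(a)=U(T)$ with $\norm{T}\le C\norm{a}$, and $a=\varphi\,Q(T)$. Thus $\varphi$ has closed range with constant $C$, and Theorem \ref{T:schur} shows that $(u^\dagger(x_ix_j^{-1}))$ has Schur multiplier norm at most $K(C)$.

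In particular $u^\dagger$ is bounded. So the zero set of $u$ is open and closed, and $u^\dagger$ is continuous. Theorem \ref{T:BF} now gives $u^\dagger\in M_{cb}A(G)$ and $\norm{u^\dagger}_{cb}\le K(C)$.
\end{proof}

The idempotent in Theorem \ref{T:cb} need not belong to $B(G)$, even if $u$ does.

\begin{example}
On the free group $G$ with generators $g_1,g_2,\dots$ there is $u\in B(G)$ such that $M_u$ has completely closed range, but the indicator of its zero set $Z$ is not in $B(G)$ and $uB(G)$ is not closed.
\end{example}
\begin{proof}
Let $u(g)=2^{-|g|}-\frac12$, where $|g|$ is the word length. Then $u\in B(G)$ by \cite{haag}, and $Z=\{|g|=1\}$. The indicator $\chi_k$ of $\{|g|=k\}$ satisfies $\norm{\chi_k}_{cb}=O(k)$, see \cite[Section 12.3]{bo}. Since $u^\dagger=-2+\sum_kc_k\chi_k$ with $c_k=O(2^{-k})$, we have $u^\dagger\in M_{cb}A(G)$.

Let $s\in S$ be the limit of $(g_n)$ along a free ultrafilter. Then $s(s^*s)^k$ is an iterated limit of reduced words of length $2k+1$. If $\cf_Z$ were in $B(G)$, it would take the value $1$ at $s$ and $0$ at $s^\circ$. As $\cf_ZB(G)$ would be closed, this contradicts Proposition \ref{P:iso}. By Theorem \ref{T:ideals}, $uB(G)$ is not closed.
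\end{proof}

\subsection{Uniform ergodicity}
By the theorems of Dunford \cite{dunford} and Lin \cite{lin}, if $\norm{T^n}/n\to0$, then the following are equivalent: $T$ is uniformly mean ergodic; $I-T$ has closed range; the resolvent $R(z,T)=(zI-T)^{-1}$ has at most a simple pole at $1$. Without the growth condition, closed range does not imply the last property, as one sees by taking $I-T$ to be the unilateral shift. For multipliers it does.

\begin{theorem}\label{T:ergodic}
Let $G$ be an amenable locally compact group, let $\phi\in B(G)$ and let $H_\phi=\{x\in G:\phi(x)=1\}$. The following assertions are equivalent:
\begin{enumerate}
\item $I-M_\phi$ has closed range.
\item $1$ is not an accumulation point of $\sigma(M_\phi)$.
\item $R(\cdot,M_\phi)$ is holomorphic at $1$ or has a simple pole there.
\end{enumerate}
In that case $(z-1)R(z,M_\phi)$ tends in norm to multiplication by $\cf_{H_\phi}$ as $z\to1$. The distance from $1$ to the rest of the spectrum is bounded below in terms of $\norm{\phi}$ and the closed range constant alone.

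The same holds for any locally compact group and any $\phi\in M_{cb}A(G)$, if the range in \textup{(1)} is required to be completely closed, and spectra, resolvents and norms are taken in $M_{cb}A(G)$.
\end{theorem}
\begin{proof}
The inverse of a bijective multiplier is a multiplier, so $\sigma(M_\phi)$ is the spectrum of $\phi$ in $B(G)$. Put $u=1-\phi$. By Corollary \ref{C:amenable} and Lemma \ref{L:elem}, each of (1) and (2) is equivalent to $u^\dagger\in B(G)$. In that case
\[
(z-\phi)^{-1}=\frac{\cf_{H_\phi}}{z-1}+u^\dagger\bigl(1+(z-1)u^\dagger\bigr)^{-1}\qquad\text{if }z\ne1\text{ and }|z-1|\,\norm{u^\dagger}<1.
\]
This gives (3) and the limit. The bound in Corollary \ref{C:amenable}, applied to $u/(1+\norm{\phi})$, gives the estimate for the distance. Clearly (3) implies (2). For the last statement, use Theorem \ref{T:cb} in place of Corollary \ref{C:amenable}.
\end{proof}

\begin{remark}
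Two questions remain open. For nonamenable $G$, we do not know whether closedness of $uA(G)$, with no condition at the matrix levels, implies $u^\dagger\in MA(G)$. Also, the constants $K(n,C)$ come from an argument by contradiction, and we have no explicit estimate for them.
\end{remark}

\end{document}
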